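# Capacity Region of the Two-User MIMO Broadcast Channel with Private and Common Messages Under Hybrid CSIT Models to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fast-fading two-user MIMO broadcast channel with two private messages and a common message. The transmitter knows each receiver's channel perfectly (P), with delay (D) or not at all (N). Wang and Varanasi found the degrees of freedom (DoF) region for five of these nine models, and the linear DoF region for the other four. We determine the capacity region to within a constant gap for all nine models and all antenna configurations, with no restriction on the codes.

The answer is the DoF region scaled by $\log P$, with one exception. Suppose both receivers have $N$ antennas, the transmitter has more, and exactly one channel is unknown. Then the region has a curved face and the sum capacity is $N\log P+\log\log P+O(1)$. Knowledge of one channel, even if outdated, thus gives an unbounded gain, although it gives no DoF. The gain is attained by nonlinear interference alignment based on Kakeya sets. The converse also determines the DoF region of the three-user MISO broadcast channel under all 27 hybrid models.

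## I. Introduction

The capacity of a multiple-input multiple-output (MIMO) broadcast channel (BC) depends strongly on the channel state information at the transmitter (CSIT). For fixed, known channels, the two-user capacity region with a common message is known exactly [2]. Under i.i.d. Rayleigh fading without CSIT, time division attains the degrees of freedom (DoF) region [3]. Delayed CSIT lies between these extremes [4], [5].

In hybrid CSIT models, the two channels need not be known equally well. The DoF region with one perfect and one delayed channel is given in [6]. Wang and Varanasi [1] studied the BC with private and common messages (BC-CM) under all nine models. For the four models in which exactly one channel is unknown, their converse covers only linear schemes, and they conjectured that it holds in general.

For single-antenna receivers, this was known from the aligned image sets argument of Davoodi and Jafar [7]. Those authors later found the DoF region of the MIMO BC with partial CSIT, for real channels with bounded densities [8], and Zhang et al. [9] added a common message. The extreme cases of these results give the bound conjectured in [1], so we do not claim that first-order statement as new.

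Much less is known beyond first order. The argument of [7] leaves a slack of order $\log\log P$, and the inequalities used in [8] are stated up to $o(\log P)$. The closest constant-gap result we know is that of Vahid, Maddah-Ali and Avestimehr [10], for single-antenna receivers, private messages and delayed CSIT from all receivers.

Our main result, Theorem 1, gives the capacity region of the BC-CM to within a constant for every antenna configuration and all nine models. It shows that a $\log\log P$ term is actually present for certain configurations, finds its coefficient, and rules it out for all the others.

Theorem 2 concerns the three-user multiple-input single-output (MISO) BC. It shows that the linear DoF regions of Lashgari, Tandon and Avestimehr [11] are the true DoF regions. In particular, it closes the gaps $[9/5,\,17/9]$ and $[9/4,\,7/3]$ in [12] for the sum DoF of the 'PDD' and 'PPD' models.

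The converse rests on a single-letter inequality. Its proof starts from the pairwise alignment estimate of [7], which parallels Kaufman's proof of the projection theorem [13]. We add a truncation by probability level that removes every avoidable logarithm. The common message is handled as in [1].

For achievability, we adapt the digit constructions of small Kakeya sets [14]–[16] to unbounded complex slopes. We use them in a block-Markov scheme of the kind developed in [17]–[19].

*Notation.* Logarithms are natural and $(x)^+=\max(x,0)$. The operation $\lfloor\cdot\rfloor$ rounds down the real and imaginary parts of each coordinate. Discrete and differential entropy are $\mathbb H$ and $h$. Constants $C$ and $O(1)$ depend only on the numbers of antennas and may change from line to line.

## II. System Model and Capacity Region

The transmitter has $M$ antennas and the receivers have $N_1\ge N_2$ antennas. Receiver $r$ observes
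$$Y_r(t)=H_r(t)X(t)+Z_r(t).$$
All entries of the channels and noises are i.i.d. $\mathcal{CN}(0,1)$. Both receivers know $\mathcal H(t)=(H_1(t),H_2(t))$.

Receiver $r$ is in state P, D or N according as the transmitter knows, at time $t$, the sequence $H_r^t$, the sequence $H_r^{t-1}$, or nothing about $H_r$. A model is named by the two states in order.

The messages $W_0,W_1,W_2$ are independent and uniform, and receiver $r$ must decode $(W_0,W_r)$. The power constraint is $\frac1n\sum_{t\le n}\mathbb E\|X(t)\|^2\le P$. Imposing it for each $t$, as in [1], gives the same rates: repeat a code many times after a uniformly random delay that is announced in a preamble.

The capacity region $\mathcal C(P)$ is the closure of the set of achievable triples $(R_1,R_2,R_0)$. We assume $P\ge1$ and write
$$L=\log P,\qquad m_r=\min(M,N_r),\qquad m=\min(M,N_1+N_2).$$
In two-user statements, $\{i,j\}=\{1,2\}$.

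**Definition 1.** The channel is *critical* if $N_1=N_2<M$ and exactly one receiver is in state N.

## III. Main Results

Section III-A proves the inequalities behind all the converses. Section III-B states the main theorem and proves its outer bound. Section III-C treats three users. Some routine estimates are collected in Lemma 5 in the Appendix.

### A. Comparing a known channel with an unknown one

For $k\ge1$, $1\le s\le M$ and $x\ge0$, define
$$\varphi_{k,s}(x)=\begin{cases}(k/s)\,x,&k<s,\\ x-\log(1+x),&k=s<M,\\ x,&\text{otherwise.}\end{cases}$$
Each of these functions is convex, nondecreasing and 1-Lipschitz.

**Lemma 1.** *Let $X\in\mathbb C^M$ have finite second moment. Let $H$ be a $k\times M$ matrix of i.i.d. $\mathcal{CN}(0,1)$ entries, independent of $X$, and let $Z,Z'$ be independent standard Gaussian noises. For every fixed matrix $G$ of rank at most $s$,*
$$I(X;HX+Z\mid H)\ \ge\ \varphi_{k,s}\big(I(X;GX+Z')\big)-C\log(2+\|G\|).$$

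*Proof.* After a unitary rotation of the output, we may assume that $G$ has $s$ rows. Put $A=\lfloor GX\rfloor$ and $B=\lfloor HX\rfloor$. By Lemma 5(b), it suffices to prove
$$\mathbb H(B\mid H)\ge\varphi_{k,s}(\mathbb H(A))-C\log(2+\|G\|).\tag{1}$$

If $k=s=M$, then $GH^{-1}B$ is within $C(1+\|G\|\|H^{-1}\|)$ of $A$. Lemma 5(a),(c) give $\mathbb H(A\mid B,H)\le C\log(2+\|G\|)$, which implies (1).

In the other cases, let $p$ be the mass function of $A$. Let $X'$ be a copy of $X$ independent of $(X,H)$, and put $A'=\lfloor GX'\rfloor$ and $B'=\lfloor HX'\rfloor$.

*Step 1: pairwise alignment.* If $B'=B$, every coordinate of $H(X-X')$ has modulus at most $\sqrt2$. Given $X$ and $X'$, this has probability at most $\min(1,2\|X-X'\|^{-2})^k$. Also $\|A-A'\|\le\|G\|\|X-X'\|+\sqrt{2s}$. Hence
$$\Pr(B'=B\mid X,X')\le C(1+\|G\|)^{2k}(1+\|A-A'\|)^{-2k}.\tag{2}$$

*Step 2: truncation.* Define
$$\pi=\Pr(B'=B\mid X,H),\qquad \pi^-=\Pr\big(B'=B,\ p(A')\le p(A)\mid X,H\big).$$
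The ratio $\pi^-/\pi$ is the conditional distribution function of $p(A)$ given $(B,H)$, evaluated at $p(A)$. Therefore $\Pr(\pi^-/\pi\le u)\le u$ for $0\le u\le1$, and $\mathbb E\log(\pi/\pi^-)\le1$. It follows that
$$\mathbb H(B\mid H)=-\mathbb E\log\pi\ge-\mathbb E\log\pi^--1.$$
Apply Jensen's inequality to the average over $H$, and then use (2). This gives
$$\mathbb H(B\mid H)\ge-\mathbb E\log\sigma(A)-C\log(2+\|G\|),\tag{3}$$
where
$$\sigma(a)=\sum_{a':\,p(a')\le p(a)}p(a')\,(1+\|a-a'\|)^{-2k}.$$

*Step 3: counting.* Split this sum at distance $\varrho=p(a)^{-1/(2s)}\ge1$:
$$\sigma(a)\le p(a)\sum_{v\in\mathbb Z^{2s},\ \|v\|\le\varrho}(1+\|v\|)^{-2k}+\varrho^{-2k}
\le C\begin{cases}p(a)^{k/s},&k<s,\\ p(a)\big(1+\log\frac1{p(a)}\big),&k=s,\\ p(a),&k>s.\end{cases}$$
Substituting in (3) gives (1). For $k=s$, we use $\mathbb E\log\big(1+\log\frac1{p(A)}\big)\le\log(1+\mathbb H(A))$. ∎

We now pass to codes of length $n$, allowing any fixed number of receivers. For a set $S$ of receivers and a collection $\Omega$ of messages, put
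$$\Gamma_S(\Omega)=\tfrac1nI(X^n;Y_S^n\mid\Omega,\mathcal H^n),\qquad N_S=\sum_{r\in S}N_r,\qquad m_S=\min(M,N_S).$$
The Gaussian maximum-entropy bound, the inequality $1+xy\le(1+x)(1+y)$ and Jensen's inequality give
$$\Gamma_S(\Omega)\le m_SL+C.\tag{4}$$
Suppose the receivers in $S$ decode further messages $\Omega_1$ of total rate $R$. Fano's inequality gives
$$\Gamma_S(\Omega)\ge R+\Gamma_S(\Omega,\Omega_1).\tag{5}$$
Here and below we omit Fano terms that vanish as $n\to\infty$.

**Lemma 2.** *The following hold for every code and every $\Omega$.*

*(a) If $S\subsetneq S'$ and no receiver in $S$ is in state P, then $\Gamma_S(\Omega)\ge\frac{m_S}{m_{S'}}\Gamma_{S'}(\Omega)-C$.*

*(b) If receiver $i$ is in state N and $j\ne i$, then $\Gamma_i(\Omega)\ge\varphi_{N_i,m_j}(\Gamma_j(\Omega))-C$.*

*Proof.* (a) Let $T_t$ consist of $\Omega$, $Y_{S'}^{t-1}$, $\mathcal H^{t-1}$ and the matrices $H_r(t)$ for $r\notin S$. The chain rule, and the fact that conditioning reduces entropy, give
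$$n\Gamma_S\ge\sum_tI(X(t);Y_S(t)\mid T_t,H_S(t)),\qquad n\Gamma_{S'}=\sum_tI(X(t);Y_{S'}(t)\mid T_t,H_S(t)).$$
The matrix $H_S(t)$ is independent of $(X(t),T_t)$. Apply Lemma 1 to the law of $X(t)$ given $T_t$, with $k=N_S$, $s=m_{S'}$ and $G$ any realization of $H_{S'}(t)$. Either $k<s$ or $k\ge M$, so $\varphi_{k,s}(x)=m_Sx/m_{S'}$. Averaging over $G$ and $T_t$ proves (a).

(b) Let $\Omega'$ consist of $\Omega$ and all channel sequences except $H_i^n$. Put $\tilde Y_i=(Y_i,H_i)$ and $T_t=(\Omega',Y_j^{t-1},\tilde Y_{i,t+1}^n)$. Define
$$x_t=I(X(t);Y_j(t)\mid T_t),\qquad y_t=I(X(t);Y_i(t)\mid T_t,H_i(t)).$$
The transmitter never learns $H_i$, so $H_i(t)$ is independent of $(X^n,T_t)$. The quantities $I(X^n;Y_j^t,\tilde Y_{i,t+1}^n\mid\Omega')$ therefore run from $n\Gamma_i$ at $t=0$ to $n\Gamma_j$ at $t=n$, with increments $x_t-y_t$. This is the telescoping behind the Csiszár–Körner sum identity.

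Write $\varphi=\varphi_{N_i,m_j}$. Lemma 1, applied given $T_t$, and the convexity of $\varphi$ give $y_t\ge\varphi(x_t)-C$. Moreover,
$$\sum_tx_t\le\sum_tI(X(t);Y_j(t)\mid\Omega',Y_j^{t-1})=n\Gamma_j.$$
Since $x-\varphi(x)$ is concave and nondecreasing,
$$\Gamma_j-\Gamma_i\le\frac1n\sum_t\big(x_t-\varphi(x_t)\big)+C\le\Gamma_j-\varphi(\Gamma_j)+C.\qquad∎$$

### B. The MIMO BC-CM under hybrid CSIT

For real $\lambda$, define
$$\mathcal R(\lambda)=\big\{(R_1,R_2,R_0)\in\mathbb R_+^3:\ R_0+R_i+\Phi_i(R_j)\le m_i\lambda\ \text{ for } i=1,2\big\},\tag{6}$$
where $\Phi_i$ is given in Table I. It measures the interference that message $W_j$ causes at receiver $i$. The region is empty for $\lambda<0$.

**Table I. Interference cost at receiver $i$**

| State of receiver $i$ | $\Phi_i(x)$ |
|---|---|
| P | $\big(x-(m-m_i)\lambda\big)^+$ |
| D | $m_ix/m$ |
| N, channel not critical | $m_ix/m_1$ |
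| N, channel critical | $x-\log(1+x)$ |

**Theorem 1.** *There is a constant $\gamma=\gamma(M,N_1,N_2)$ such that, for each of the nine hybrid CSIT models and all $P\ge1$,*
$$\mathcal R(\log P-\gamma)\ \subseteq\ \mathcal C(P)\ \subseteq\ \mathcal R(\log P+\gamma).$$

*Proof.* We prove the outer bound here and the inner bound in Section V. Put $\Omega=(W_0,W_i)$. By (4) and (5),
$$R_0+R_i+\Gamma_i(\Omega)\le m_iL+C,\qquad \Gamma_{\{1,2\}}(\Omega)\ge\Gamma_j(\Omega)\ge R_j.$$

*State P.* The constraint in (6) is equivalent to the pair $R_0+R_i\le m_i\lambda$ and $R_0+R_1+R_2\le m\lambda$. Both follow from (4) and (5) with $\lambda=L+C$.

*State D.* Lemma 2(a) gives $\Gamma_i(\Omega)\ge m_iR_j/m-C$.

*State N.* Lemma 2(b) gives $\Gamma_i(\Omega)\ge\varphi(R_j)-C$ with $\varphi=\varphi_{N_i,m_j}$. There are three cases.

- If $m_i<m_j$, then $\varphi(x)=m_ix/m_1$.
- If $m_i>m_j$ or $m_i=M$, then $\varphi(x)=x$ and $m_i=m_1$.
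- Otherwise $N_1=N_2<M$ and $\varphi(x)=x-\log(1+x)$. The channel is then critical unless the model is 'NN'. In that model, symmetry gives $\Gamma_i(\Omega)=\Gamma_j(\Omega)\ge R_j$.

In each case $\Gamma_i(\Omega)\ge\Phi_i(R_j)-C$. ∎

*Remark 1.* For $0\le\theta\le1$ we have $\theta\mathcal R(\lambda)\subseteq\mathcal R(\theta\lambda)$. Theorem 1 therefore determines each rate to within $2M\gamma$. As $\lambda\to\infty$, the regions $\mathcal R(\lambda)/\lambda$ tend to the nine polyhedra of [1, Table II]. So all nine are DoF regions, as conjectured there.

**Corollary 1.** *Let $N_1=N_2=N<M$. As $P\to\infty$, the sum capacity is*
$$N\log P+\log\log P+O(1)$$
*under 'PN', 'DN', 'NP' and 'ND'. Under 'NN' it is $N\log P+O(1)$.*

*Proof.* The 'NN' case is immediate from (6). In the other cases, let receiver 2 be in state N. The sum rate in $\mathcal R(\lambda)$ is at most $N\lambda+\log(1+N\lambda)$. For large $\lambda$, the region contains the point $R_0=0$, $R_1=\lambda/2$, $R_2=N\lambda-R_1+\log(1+R_1)$. ∎

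*Remark 2.* By [1, Theorem 1], CSIT from receiver 1 adds no linear DoF when receiver 2 is in state N. Theorem 1 shows that this CSIT adds only a bounded rate if $N_1>N_2$ or $M\le N_2$, and an unbounded rate otherwise.

### C. The three-user MISO BC under hybrid CSIT

Consider the same model with $M\ge3$, three single-antenna receivers and private messages only. Let $\mathcal P,\mathcal D,\mathcal N$ be the sets of receivers in the three states. Write $d_S=\sum_{r\in S}d_r$, and define $R_S$ likewise.

**Theorem 2.** *The DoF region is the set of $d\in[0,1]^3$ satisfying*
$$d_{\mathcal N}+d_i\le1\qquad\text{for all } i\notin\mathcal N,\tag{7}$$
$$d_{\mathcal N}+d_i+\sum_t2^{-t}d_{\pi(t)}\le1\qquad\text{for all } i\in\mathcal D\text{ and orderings }\pi\text{ of }(\mathcal P\cup\mathcal D)\setminus\{i\},\tag{8}$$
$$d_{\mathcal N}+\sum_t\frac{d_{\pi(t)}}t+\frac{d_{\mathcal P}}3\le1\qquad\text{for all orderings }\pi\text{ of }\mathcal D.\tag{9}$$

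*Proof.* By [11, Theorem 1], this is exactly the region achieved by linear schemes. Only the converse is needed.

Write $\gtrsim$ for inequality up to $o(L)$. By (4) and Lemma 2(b), $\Gamma_i(\Omega)\gtrsim\Gamma_j(\Omega)$ for $i\in\mathcal N$ and every $j$. Alternating this with (5) over the receivers in $\mathcal N$ gives $L\gtrsim R_{\mathcal N}$ and
$$L\gtrsim R_{\mathcal N}+\Gamma_i(W_{\mathcal N})\gtrsim R_{\mathcal N}+R_i+\Gamma_i(W_{\mathcal N},W_i),\qquad i\notin\mathcal N.\tag{10}$$
This proves (7).

For $i\in\mathcal D$, $u\ne i$ and $W_u\notin\Omega$, Lemma 2(a) and (5) give
$$\Gamma_i(\Omega)\gtrsim\tfrac12\Gamma_{\{i,u\}}(\Omega)\gtrsim\tfrac12R_u+\tfrac12\Gamma_i(\Omega,W_u).$$
Iterating this on the last term of (10) proves (8).

If $\mathcal D$ is empty, (9) follows from (7) and $L\gtrsim R_{\mathcal N}$. Otherwise put $S_t=\{\pi(1),\dots,\pi(t)\}$ and $\Omega_t=(W_{\mathcal N},W_{S_t})$. For $S'\supseteq S_t$, (5) and Lemma 2(a) give
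$$\frac{\Gamma_{S_t}(\Omega_{t-1})}t\gtrsim\frac{R_{\pi(t)}}t+\frac{\Gamma_{S'}(\Omega_t)}{|S'|}.$$
Start from the first inequality in (10) with $i=\pi(1)$. Take $S'=S_{t+1}$ at every step but the last, and $S'=\{1,2,3\}$ at the last. The final term is at least $R_{\mathcal P}/3$, which proves (9). ∎

## IV. The Critical Broadcast Channel and Kakeya Alignment

This section constructs the signals that produce the $\log\log P$ term. We begin with an inner bound that holds for all nine models.

### A. A block-Markov inner bound

A *mode* consists of three objects:

- independent variables $U_0,U_1,U_2$, which are independent of $\mathcal H$;
- an input $X$, which is a function of these variables and of the channels in state P;
- a discrete variable $V$ of finite entropy, possibly constant, which is a function of $U_1,U_2$ and of the channels in states P and D.

The *vector* of the mode is $(c_1,c_2,r_1,r_2)$, where
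$$c_i=I(U_0;Y_i\mid\mathcal H)-\mathbb H(V\mid U_0,Y_i,\mathcal H),\qquad r_i=I(U_i;Y_i,V\mid U_0,\mathcal H).$$
The next lemma is a simple form of the schemes in [17], [19], with the decoder of [18].

**Lemma 3.** *Let $(c_1,c_2,r_1,r_2)$ be a convex combination of the vectors of finitely many modes with $\mathbb E\|X\|^2<P'$. If $0\le R_0<\min(c_1,c_2)$ and $0\le R_i\le r_i$ for $i=1,2$, then $(R_1,R_2,R_0)\in\mathcal C(P')$.*

*Proof.* Use blocks of length $n$, and assign the positions in each block to the modes in the given proportions. Information quantities below are averaged in those proportions.

For each block, draw fresh independent random codewords $U_1^n(w_1)$, $U_2^n(w_2)$ and $U_0^n(w_0,v^n)$. The transmitter takes $v^n$ to be the $V$-sequence of the preceding block, which it can compute. In the first block, $v^n$ is fixed.

Suppose receiver $i$ has decoded $U_0^n$ in the preceding block. It lists all $v^n$ whose conditional probability, given that block's $(U_0^n,Y_i^n,\mathcal H^n)$, is at least $e^{-n\eta}$, where $\eta=\mathbb H(V\mid U_0,Y_i,\mathcal H)+\epsilon$. The list has at most $e^{n\eta}$ members. By the law of large numbers, it contains the true sequence with probability tending to one.

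The current codebook is independent of this list. Threshold decoding of the information density therefore recovers $(w_0,v^n)$ if $R_0+\eta<I(U_0;Y_i\mid\mathcal H)$, which holds for small $\epsilon$.

The receiver now has $(U_0^n,Y_i^n,V^n,\mathcal H^n)$ for the preceding block. The unsent codewords $U_i^n$ are independent of these sequences, so it can decode that block's $w_i$ if $R_i<r_i$.

One extra block delivers the last $V$-sequence. Markov's inequality gives a codebook with small error probability and admissible power. Let $n$, and then the number of blocks, tend to infinity. ∎

### B. The alignment map

The following map compresses interference along all slopes $g$ at once. Each binary digit of the input is zero-forced against a different guess of $g$, and the guesses move slowly from one digit to the next.

**Lemma 4.** *For every $\ell\ge0$ there is a measurable $F:\mathbb C\to\mathbb C$ with $|F|^2\le Ce^\ell$ such that, for $A\sim\mathcal{CN}(0,e^\ell)$ and every $g\in\mathbb C$,*
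$$\mathbb H\big(\lfloor F(A)-gA\rfloor\big)\le\ell-\log(1+\ell)+C\log(2+|g|).$$

*Proof.* Let $b=\lceil\ell/\log4\rceil$. If $b<8$, take $F=0$ and use Lemma 5(a). Otherwise put $q=\lfloor\sqrt{b/8}\rfloor$ and $K=(2q-1)^2$. Then $K\le b/2$ and $q^2\ge b/32$.

*Step 1: the guesses.* List the Gaussian integers of the square $[-(q-1),q-1]^2$ along a spiral $z_1=0,z_2,\dots,z_K$ with steps of length one. Put $z_k=z_K$ for $k>K$. Let $\psi(x)=x/(q-|x|)$, applied to complex numbers through their real and imaginary parts separately. Put $g_k=\psi(z_k)$, so that $|g_k|\le|z_k|\le k$.

The function $\psi$ maps $[-(q-1),q-1]$ onto itself. For $x,y$ in this interval, we have $q-|x|\le(q-|y|)(1+|x-y|)$ and $q/(q-|x|)=1+|\psi(x)|$. Hence
$$|\psi(x)-\psi(y)|\le\frac{q|x-y|}{(q-|x|)(q-|y|)}\le\frac{(1+|\psi(x)|)^2(1+|x-y|)^2}{q}.$$

Suppose $|g|\le q-1$. Write $g=\psi(\zeta)$ with $\zeta$ in the square, and choose $\nu\le K$ with $|\zeta-z_\nu|\le1$. For $k\ge\nu$ we have $|\zeta-z_k|\le k-\nu+1$, so
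$$|g-g_k|\le2(1+|g|)^2(k-\nu+2)^2/q.\tag{11}$$

*Step 2: counting images.* For $a=\sum_{k=1}^b\epsilon_k2^{b-k}$ with digits $\epsilon_k\in\{0,1,\mathrm i,1+\mathrm i\}$, define
$$f(a)=\sum_{k=1}^bg_k\epsilon_k2^{b-k}.$$
Since $|g_k|\le k$, we have $|f|\le C2^b$. We claim that, for every $g$,
$$\#\{\lfloor f(a)-ga\rfloor\}\le C(1+|g|)^4\,4^b/b.\tag{12}$$

If $|g|>q-1$, this follows from the trivial bound $4^b$. Otherwise, write
$$f(a)-ga=\sum_{k=1}^b(g_k-g)\epsilon_k2^{b-k}.$$
The sum of the first $\nu$ terms takes at most $4^\nu$ values. By (11), the sum of the others has modulus at most $C(1+|g|)^22^{b-\nu}/q$. The count is therefore at most
$$C4^\nu\big(1+(1+|g|)^44^{b-\nu}/q^2\big).$$
Since $4^\nu\le2^b\le4^b/b$, this proves (12).

*Step 3: Gaussian input.* Write $\lfloor A\rfloor=a+2^ba'$, with $a$ as in Step 2 and $a'=\lfloor2^{-b}A\rfloor$. Define $F(A)=f(a)$. Lemma 5(a) gives $\mathbb H(a')\le C$.

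The variable $\lfloor F(A)-gA\rfloor$ lies within $C(1+|g|)$ of $\lfloor f(a)-ga\rfloor-g2^ba'$. By (12) and Lemma 5(a), its entropy is at most $\log(4^b/b)+C\log(2+|g|)$. Finally, $\log(4^b/b)\le\ell-\log(1+\ell)+C$. ∎

### C. Two modes for the critical channel

Let $N_1=N_2=N<M$, let receiver 2 be in state N, and fix $0\le\ell\le L$. Let $H_r'$ consist of the first $N+1$ columns of $H_r$. As a function of $H_1'$, choose a unitary matrix $[Q\ \ w]$ whose last column satisfies $H_1'w=0$.

In both modes, $X$ is the sum of $U_0\sim\mathcal{CN}(0,PI_M)$ and a lower layer $QA+wB$ on the first $N+1$ antennas. The pair $(A,B)$ is independent of $(U_0,\mathcal H)$, with $A\sim\mathcal{CN}(0,e^\ell I_N)$ and $\mathbb E|B|^2\le Ce^\ell$.

Receiver 1 does not hear $B$, and $H_1'Q$ has the same singular values as $H_1'$. The maximum-entropy bound and Lemma 5(c) give
$$I(U_0;Y_r\mid\mathcal H)\ge N(L-\ell)-C,\qquad I(A;Y_1\mid U_0,\mathcal H)\ge N\ell-C.\tag{13}$$

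The matrix $H_2'[Q\ \ w]$ has i.i.d. $\mathcal{CN}(0,1)$ entries. As a function of its columns $2,\dots,N$, choose a unit vector $u$ orthogonal to them. The products $\alpha$ and $\beta$ of $u^\dagger$ with the first and last columns are independent $\mathcal{CN}(0,1)$ variables.

Put $g=-\alpha/\beta$ and $J=\lfloor F(A_1)-gA_1\rfloor$. Given $U_0$, receiver 2 can form
$$y=u^\dagger(Y_2-H_2U_0)/\beta=\big(B-F(A_1)\big)+J+\xi,\tag{14}$$
where $\xi$ is rounding error plus noise, with $\mathbb E[|\xi|^2\mid\mathcal H]\le2+|\beta|^{-2}$. Lemmas 4 and 5(c) give
$$\mathbb H(J\mid\mathcal H)\le\ell-\log(1+\ell)+C.\tag{15}$$

*The 'PN' mode.* Take $U_1=A$, $U_2\sim\mathcal{CN}(0,e^\ell)$, $B=F(A_1)+U_2$ and $V$ constant. By (14),
$$r_2\ge h(y\mid\mathcal H)-h(J+\xi\mid\mathcal H)\ge h(U_2)-\mathbb H(J\mid\mathcal H)-h(\xi\mid\mathcal H).$$
Together with (13) and (15), this yields
$$c_1,c_2\ge N(L-\ell)-C,\qquad r_1\ge N\ell-C,\qquad r_2\ge\log(1+\ell)-C.\tag{16}$$

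*The 'DN' mode.* Here the alignment is done after transmission. The lower layer is $U_1\sim\mathcal{CN}(0,e^\ell I_{N+1})$, sent without precoding, and $U_2$ is constant. Once it learns $H_1$, the transmitter computes
$$(A,B)=[Q\ \ w]^\dagger U_1,\qquad V=\lfloor B-F(A_1)\rfloor.$$
By rotational invariance, $(A,B)$ has i.i.d. $\mathcal{CN}(0,e^\ell)$ entries and is independent of $\mathcal H$.

The density of $B$ is at most $e^{-\ell}$, so $\mathbb H(V\mid A)\ge\ell$. The chain rule then gives $r_1\ge I(A;Y_1\mid U_0,\mathcal H)+\ell$. Lemma 5(a) gives $\mathbb H(V)\le\ell+C$. By (14) and Lemma 5(a),(c), we also have $\mathbb H(V\mid y,\mathcal H)\le\mathbb H(J\mid\mathcal H)+C$. Therefore
$$\begin{aligned}r_1&\ge(N+1)\ell-C,\\ c_1&\ge NL-(N+1)\ell-C,\\ c_2&\ge NL-(N+1)\ell+\log(1+\ell)-C.\end{aligned}\tag{17}$$

## V. Achievability Proof of Theorem 1

It suffices to prove the following claim. For all sufficiently large $L$ and every $R\in\mathcal R(L)$, there are $\rho_i\in[0,R_i]$ and a convex combination of modes of power $O(P)$ such that
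$$r_i\ge\rho_i-C,\qquad c_i\ge\Lambda-C\qquad(i=1,2),\tag{18}$$
where $\Lambda=R_0+R_1+R_2-\rho_1-\rho_2$.

To see this, mix in the mode $X=U_0\sim\mathcal{CN}(0,PI_M)$ with weight $\epsilon=(C+1)/L$. That mode has $c_i\ge L-C$, so the mixture has $c_i>(1-\epsilon)\Lambda$. Lemma 3 then gives common rate $(1-\epsilon)\Lambda$ and private rates $(1-\epsilon)(\rho_i-C)^+$.

Assign a part $(1-\epsilon)(R_i-\rho_i)$ of the common rate to $W_i$. Every rate in $\mathcal R(L)$ is at most $ML$, so each target rate is met up to a constant $C'$.

Each $\Phi_i$ is 1-Lipschitz and is nonincreasing in $\lambda$. Adding $C'$ to every coordinate therefore maps $\mathcal R(L-3C')$ into $\mathcal R(L)$. Hence $\mathcal R(L-3C')\subseteq\mathcal C(\kappa P)$ for some constant $\kappa$. Enlarging $\gamma$ absorbs $\log\kappa$, and also makes the inner region empty for the remaining small values of $P$.

We now prove (18) in each case.

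### A. Non-critical cases

Let $U_0,U_1,U_2\sim\mathcal{CN}(0,PI_M)$. Define a signal $X_j$ and a number $k_j$ according to the state of the *other* receiver $i$.

- State P: $X_j$ is the projection of $U_j$ onto the null space of $H_i$, and $k_j=m-m_i$.
- State D: $X_j=U_j$ and $k_j=m$. Whenever $X_j$ is sent, $V=\lfloor H_iU_j\rfloor$.
- State N: $X_j=U_j$ and $k_j=m_j$.

Send $X=U_0+a_1X_1+a_2X_2$ with $a_1,a_2\in\{0,1\}$. We allow $a_1=a_2=1$ only under 'PP', 'PD' and 'DP'. Thus at most one signal defines $V$, and $V$ is constant if neither does. These modes, which are also available in critical channels, satisfy
$$r_i\ge a_ik_iL-C,\qquad c_i\ge(m_i-a_ik_i-a_j\delta_im_i)L-C,\tag{19}$$
where $\delta_i=0$ if receiver $i$ is in state P and $\delta_i=1$ otherwise.

To verify (19), use Lemma 5(b) to replace $V$ by $\tilde V$, the unrounded vector plus independent standard Gaussian noise. All variables are then Gaussian given $\mathcal H$. By Lemma 5(c), each mutual information is $L$ times a difference of ranks, up to $O(1)$. We compute in units of $L$.

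*Case 1: $a_j\delta_i=0$, so receiver $i$ does not hear $X_j$.*

- If $a_i=0$, then $c_i=m_i$.
- If $a_i=1$ and receiver $j$ is in state P or N, then $H_iX_i$ has rank $k_i$. So $r_i=k_i$ and $c_i=m_i-k_i$.
- If $a_i=1$ and receiver $j$ is in state D, then given $U_0$ the pair $(Y_i,\tilde V)$ has rank $m$ and $Y_i$ has rank $m_i$. So $r_i=m$ and $c_i\ge m_i-m$.

*Case 2: $a_j\delta_i=1$.* We use only $I(U_0;Y_i\mid\mathcal H)\ge0$.

- If $a_i=0$, then $\tilde V$ is absent or adds no rank to $Y_i$. So $c_i\ge0$.
- If $a_i=1$, then receiver $i$ is in state D and receiver $j$ is in state P. Given $U_0$, the pair $(Y_i,\tilde V)$ has rank $m_i+k_i$. This drops to $m_i$ if $\tilde V$ is removed or if $U_i$ is given. So $r_i=k_i$ and $c_i\ge-k_i$.

This proves (19). Now let $R\in\mathcal R(L)$ and set
$$\rho_j=\begin{cases}\min(R_j,k_jL),&\text{if receiver $i$ is in state P},\\ 0,&\text{if receiver $i$ is in state N and } m_i=m_1,\\ R_j,&\text{otherwise.}\end{cases}$$
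Send $X_j$ during a fraction $\tau_j=\rho_j/(k_jL)\le1$ of the time, with $\tau_j=0$ if $k_j=0$. Table I shows that in every case
$$R_j-\rho_j+\tau_j\delta_im_iL=\Phi_i(R_j).$$
Averaging (19) and using (6) gives $r_i\ge\rho_i-C$ and
$$c_i\ge m_iL-\rho_i-\Phi_i(R_j)+R_j-\rho_j-C\ge\Lambda-C.$$

It remains to check that these fractions can be scheduled.

- Under 'PP', 'PD' and 'DP', the two signals may overlap.
- Under 'DD', (6) gives $R_1+R_2\le mL$, so $\tau_1+\tau_2\le1$.
- If a receiver $i$ with $m_i=m_1$ is in state N, then $\tau_j=0$. This covers 'NN', 'NP' and 'ND', and also 'PN' and 'DN' when $m_1=m_2$.
- Under 'PN' or 'DN' with $m_2<m_1$, the constraint at receiver 2 implies $R_0+R_1+R_2\le m_1L$. So $R$ lies in the 'NN' region, and we use the 'NN' scheme.

### B. Critical 'PN' and 'NP' cases

By symmetry, we may take the model to be 'PN'. By (6),
$$R_0+R_1\le NL,\qquad R_0+R_1+R_2\le NL+\log(1+R_1).$$
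Use the 'PN' mode with $\ell=R_1/N$. Put $\rho_1=R_1$ and $\rho_2=\min(R_2,\log(1+R_1))$.

The two constraints give $\Lambda\le NL-R_1=N(L-\ell)$. Also $\log(1+\ell)\ge\log(1+R_1)-\log N$. Hence (16) implies (18).

### C. Critical 'DN' and 'ND' cases

By symmetry, we may take the model to be 'DN'. By (6),
$$R_0+R_1+\tfrac NmR_2\le NL,\qquad R_0+R_1+R_2\le NL+\log(1+R_1).$$
The excess $\Delta=(R_0+R_1+R_2-NL)^+$ therefore satisfies $\Delta\le(1-N/m)R_2$ and $\Delta\le\log(1+R_1)$. Set
$$\tau=\frac{\Delta}{(m-N)L},\qquad \ell=\frac{R_1}{(1-\tau)(N+1)},\qquad\rho_1=R_1,\qquad\rho_2=\tau mL.$$
The first bound on $\Delta$ gives $\rho_2\le R_2$. The second gives $\tau\le\log(1+NL)/L$. For large $L$ we thus have $\tau\le1/(N+1)$, and so $\ell\le R_1/N\le L$. Moreover,
$$\Lambda\le NL+\Delta-R_1-\tau mL=(1-\tau)NL-R_1.$$

Use the 'DN' mode with weight $1-\tau$. With weight $\tau$, use the Gaussian mode $(a_1,a_2)=(0,1)$ of Section V-A. By (19), its vector is at least $(0,\,(N-m)L,\,0,\,mL)$, up to constants. With (17), the mixture satisfies $r_i\ge\rho_i-C$ and
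$$\begin{aligned}c_1&\ge(1-\tau)NL-R_1-C,\\ c_2&\ge(1-\tau)NL-R_1+(1-\tau)\log(1+\ell)-\Delta-C.\end{aligned}$$

Since $\ell\ge R_1/(N+1)$, we have $\log(1+\ell)\ge\Delta-\log(N+1)$. Also $\tau\log(1+\ell)\le\log^2(1+NL)/L=O(1)$. Thus (18) holds, and the proof of Theorem 1 is complete. ∎

## VI. Conclusion

We have determined the capacity region of the two-user MIMO BC-CM to within a constant under every hybrid CSIT model. For non-critical channels, the DoF region describes capacity to this accuracy. For critical channels, the sum-rate bound gains a term $\log(1+R_j)$, where $j$ is the receiver that supplies CSIT. Kakeya alignment attains this term with either perfect or delayed CSIT.

We have not optimized the constant $\gamma$, and we make no claim that the $\log\log P$ gain is significant at practical powers. Two questions remain for future work: the best value of the gap, and the second-order terms for three or more receivers.

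## Appendix

**Lemma 5.**

*(a) If $A$ takes values in $\mathbb Z[\mathrm i]^k$ and $\hat A$ is a function of $T$, then $\mathbb H(A\mid T)\le k\log(1+\mathbb E\|A-\hat A\|^2)+C$.*

*(b) Let $\xi\in\mathbb C^k$ have finite second moment, and let $Z\sim\mathcal{CN}(0,I)$ be independent of $(\xi,U,T)$. Then*
$$\big|\mathbb H(\lfloor\xi\rfloor\mid T)-I(\xi;\xi+Z\mid T)\big|\le C,\qquad I(U;\xi+Z\mid T)\le I(U;\lfloor\xi\rfloor\mid T)+C.$$

*(c) If $f$ is a nonzero rational function of finitely many independent real Gaussian variables, then $\mathbb E\big|\log|f|\big|<\infty$. If $B$ is a matrix of rational functions of these variables, with generic rank $r$, then for $P\ge1$,*
$$\mathbb E\log\det(I+PBB^\dagger)=r\log P+O(1),$$
*where the constant depends only on those functions.*

*Proof.* (a) Let $\Theta$ be uniform on the unit cube and independent of $(A,T)$. Then $\mathbb H(A\mid T)=h(A+\Theta\mid T)\le h(A-\hat A+\Theta)$. Now apply the Gaussian maximum-entropy bound.

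(b) Part (a) gives $\mathbb H(\lfloor\xi\rfloor\mid\xi+Z,T)\le C$. Also
$$I(U,\xi;\xi+Z\mid\lfloor\xi\rfloor,T)\le h(\xi-\lfloor\xi\rfloor+Z)-h(Z)\le C.$$
Both claims follow from the chain rule.

(c) It suffices to treat a polynomial $f$, for which $\log^+|f|$ is integrable. Factor $f$ in its last variable $x$. Since $x$ has a bounded density, $\mathbb E\log|x-z|$ is bounded below uniformly in $z\in\mathbb C$. So $\mathbb E\log|f|$ is at least the corresponding quantity for the leading coefficient, minus a constant. Induction on the number of variables proves the first claim.

For the second, write $\det(I+PBB^\dagger)=\sum_{k\le r}e_kP^k$, where the $e_k$ are nonnegative rational functions and $e_r\not\equiv0$. This sum lies between $P^re_r$ and $P^r\sum_ke_k$. Apply the first claim to both bounds. ∎
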